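\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conv}[thm]{Convention}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Contracting elements without pivoting]{Random walks and contracting elements without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Choi's theorems on random isometries of spaces with contracting elements. Outside an exponentially small event, the $n$-th position of a non-elementary random walk is contracting and has translation length at least $Ln$, for any given $L$ below the escape rate, and $k$ independent copies of it generate a quasi-isometrically embedded free group. No moment condition is needed. The counting version of the last statement also follows. Pivotal times are replaced with a greedy selection and an averaging argument.

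\medskip
\noindent{\bf MSC classes:} 20F65, 20F67, 60F10, 60G50
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This article revisits the genericity theorems of Choi \cite{choi2} for groups with contracting elements. Our purpose is to prove them from the definitions, by an argument that has no use for the pivoting technique.

Roughly speaking, a subset of a metric space is contracting if balls that avoid it have uniformly bounded projections onto it. An isometry is contracting if its orbit is a quasigeodesic of this kind. The precise meaning of these terms, and of independence, is given in Definition \ref{dfn:contracting}.

\begin{conv}\label{conv:main}
In the whole article:
\begin{itemize}
\item $(X,d)$ is a geodesic metric space with a basepoint $o$;
\item $G$ is a countable group acting on $X$ by isometries, and
\item some two elements of $G$ are contracting and independent.
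\end{itemize}
For $g\in G$ we write $|g|:=d(o,go)$ and $\tau(g):=\lim_{i}|g^{i}|/i$.
\end{conv}

A probability measure $\mu$ on $G$ is \emph{non-elementary} if two independent contracting elements can be found in the semigroup generated by $\supp\mu$. Its random walk is $Z_{n}:=g_{1}\cdots g_{n}$, where the steps $g_{i}$ are independent with law $\mu$. Its \emph{escape rate} is $\lambda(\mu):=\lim_{n}\E|Z_{n}|/n$, which may be infinite. The first main result of \cite{choi2} reads as follows.

\begin{theorem}[Choi]\label{thm:expBd}
Let $(X,G,o)$ be as in Convention \ref{conv:main} and let $\mu$ be non-elementary. For each $0<L<\lambda(\mu)$ there exists $K>0$ such that, for all $n$,
\[
\Prob\big(\textrm{$Z_{n}$ is contracting and $\tau(Z_{n})\ge Ln$}\big)\ge 1-Ke^{-n/K}.
\]
\end{theorem}

Earlier genericity results are due to Sisto \cite{sisto} and to Maher and Tiozzo \cite{maherTiozzo}. On Gromov hyperbolic spaces, exponential bounds up to the escape rate were found by Boulanger, Mathieu, Sert and Sisto \cite{bmss}, for $|Z_{n}|$ under an exponential moment condition and for $\tau(Z_{n})$ when the support is bounded. Gou\"ezel \cite{gouezel} introduced pivotal times in order to remove the moment condition for $|Z_{n}|$, and Choi \cite{choi1} adapted them to contracting elements.

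The second theorem concerns random subgroups.

\begin{theorem}[Choi]\label{thm:qi}
Let $(X,G,o)$ be as in Convention \ref{conv:main} and let $Z^{(1)},\ldots,Z^{(k)}$ be independent random walks generated by a non-elementary measure. There exists $K>0$ such that, with probability at least $1-Ke^{-n/K}$, the tuple $(Z_{n}^{(1)},\ldots,Z_{n}^{(k)})$ has the following property:
\begin{itemize}
\item[$(\ast)$] it freely generates a free group whose orbit map is a quasi-isometric embedding onto a contracting, hence quasi-convex, subset of $X$.
\end{itemize}
\end{theorem}

Predecessors on Gromov hyperbolic spaces include the results of Taylor and Tiozzo \cite{taylorTiozzo} and of Aoun and Sert \cite{aounSert}. Our bound on the exceptional event is explicit, so the counting version takes only a few more lines. We denote by $B_{S}(n)$ the ball of radius $n$ for the word metric of a generating set $S$.

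\begin{theorem}[Choi]\label{thm:count}
Let $(X,G,o)$ be as in Convention \ref{conv:main}, with $G$ finitely generated. For each $k\ge1$ there is a finite generating set $S$ of $G$ such that the proportion of tuples in $B_{S}(n)^{k}$ that violate $(\ast)$ decays exponentially in $n$.
\end{theorem}

For related counting results, see Han and Yang \cite{hanYang} and Choi \cite{choiPA}. Under an additional WPD assumption, Ding and Yang \cite{dingYang} recently settled the case $k=1$ for every finite generating set.

The proofs in \cite{choi2} build on the pivotal times of \cite{gouezel,choi1}. One maintains a set of times that is revised whenever the walk backtracks, partitions the sample paths into classes on which this set is constant, and estimates the backtracking within each class. Theorem \ref{thm:expBd} further uses the deviation inequalities and the displacement bound of \cite{choi1}, together with a concatenation result of Yang \cite{yang}. As far as we know, all earlier proofs of such bounds up to the escape rate without moment conditions rely on pivoting. See \cite{peneau,fujiwaraTanaka} for recent uses of the technique.

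We work instead with a fixed $n$ and a single estimate, Lemma \ref{lem:failure}. Attach a contracting segment to each block of steps. A segment is unlikely to point back toward a given earlier point of the path, as one sees by revealing the blocks from left to right. It is also unlikely to point away from the endpoint $Z_{n}o$, as one sees by revealing them from right to left. We apply this in two ways.
\begin{enumerate}
\item We scan the segments once, keeping those that lie between the last kept segment and $Z_{n}o$. Since the endpoint is used from the start, no decision has to be revised. A union bound controls the discarded segments, and this bounds $|Z_{n}|$ from below.
\item We pick one segment at random in each half of each walk. With positive probability these segments play ping-pong. This gives $(\ast)$, and it bounds $\tau(Z_{n})$ from below by the displacement of a cyclic permutation of $g_{1}\cdots g_{n}$, up to a constant.
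\end{enumerate}
The only result quoted without proof is Hoeffding's inequality. We do not treat the other topics of \cite{choi2}, such as the central limit theorem and the almost sure bounds on $|Z_{n}|-\tau(Z_{n})$.

Several ideas below are borrowed. Schottky sets, and the use of cyclic permutations for translation length, come from \cite{bmss}. Alternating Schottky blocks with arbitrary isometries, and taking the latter long in order to approach the escape rate, comes from \cite{gouezel}. The language of alignment, the repulsion between the ends of several walks, and the passage from random walks to counting follow \cite{choi1,choi2,choiPA}. The two selection arguments above are the contribution of this article.

\subsection{Structure of the paper}

Section \ref{section:prelim} contains the geometric preliminaries, the construction of Schottky sets and Lemma \ref{lem:failure}. The greedy selection is carried out in Section \ref{section:greedy}. Section \ref{section:repulsion} is devoted to the averaging argument and ends with the proofs of Theorems \ref{thm:expBd} and \ref{thm:qi}. Theorem \ref{thm:count} is proved in Section \ref{section:counting}. Section \ref{section:greedy} is needed only for Theorem \ref{thm:expBd}.

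\section{Preliminaries}\label{section:prelim}

We use the Gromov product $(x,y)_{z}:=\frac12\big(d(x,z)+d(z,y)-d(x,y)\big)$. It is $1$-Lipschitz in each of the three points, and $(x,q)_{p}+(x,p)_{q}=d(p,q)$.

\subsection{Contracting isometries}\label{subsection:contracting}

\begin{definition}\label{dfn:contracting}
Let $K>0$ and $A\subseteq X$, and let $\pi_{A}(x)$ be the set of points of $A$ closest to $x$. We call $A$ \emph{$K$-contracting} if $\pi_{A}(x)$ is never empty and
\[
d(x,y)\le d(x,A)\quad\Longrightarrow\quad\diam\big(\pi_{A}(x)\cup\pi_{A}(y)\big)\le K.
\]
An element $g\in G$ is \emph{contracting} if $i\mapsto g^{i}o$ is a quasi-isometric embedding of $\Z$ whose image is $K$-contracting for some $K$. Two contracting elements $a,b$ are \emph{independent} if $(i,j)\mapsto d(a^{i}o,b^{j}o)$ is a proper function on $\Z^{2}$.
\end{definition}

This notion of independence is that of \cite{choi1}, whose setting is adopted in \cite{choi2}. The phrase ``unbounded Hausdorff distance'' in the introduction of \cite{choi2} has to be understood in this sense. Indeed, the isometries $z\mapsto2z$ and $z\mapsto2z+1$ of the hyperbolic plane have orbits at infinite Hausdorff distance, but they generate a solvable group.

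The next two lemmata are standard in substance (cf.\ \cite{sisto,yang,choi1}).

\begin{lem}\label{lem:proj}
Let $A$ be $K$-contracting, and choose $x'\in\pi_{A}(x)$ for each $x\in X$. Then:
\begin{enumerate}
\item $d(x',y')\le d(x,y)+4K$;
\item $d(x,y)\ge d(x,x')+d(x',y')+d(y',y)-6K$ if $d(x',y')>2K$ or $y\in A$;
\item $d(x,A)\le(p,q)_{x}+6K$ for all $p,q\in A$. In particular, $A$ is quasi-convex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a geodesic $[x,y]$ stays at distance at least $K$ from $A$, cut it into at most $d(x,y)/K+1$ pieces of length at most $K$ to get $d(x',y')\le d(x,y)+K$. Otherwise, let $u$ and $v$ be its first and last points within distance $K$ of $A$. Apply the previous bound to $[x,u]$ and $[v,y]$ (it is trivial for a degenerate piece), and add $d(u',v')\le d(u,v)+2K$.

(2) Suppose that $d(x',y')>2K$. Then $d(x,y)>d(x,x')+d(y,y')$. Otherwise some $z\in[x,y]$ would satisfy $d(x,z)\le d(x,A)$ and $d(y,z)\le d(y,A)$, and $z'$ would be within $K$ of both $x'$ and $y'$. Take $u,v\in[x,y]$ with $d(x,u)=d(x,x')$ and $d(v,y)=d(y,y')$. By contraction and Item (1), we have $d(x',y')\le d(u',v')+2K\le d(u,v)+6K$, which is the claim. If $y\in A$ and $d(x',y)\le2K$, the claim follows from $d(x,y)\ge d(x,x')$.

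(3) By Item (2), $d(x,p)+d(x,q)\ge2d(x,A)+d(p,q)-12K$.
\end{proof}

From now on we fix independent contracting elements $a,b\in G$. When a non-elementary measure is given, we take them in the semigroup generated by its support.

\begin{lem}\label{lem:fourPoint}
There exists $\delta>0$ such that, for all $x,y\in X$, $q\in\langle a\rangle o$ and $j\in\Z$,
\begin{align}
\min\{(x,y)_{o},(y,q)_{o}\}&\le(x,q)_{o}+\delta,\label{eqn:fourPoint}\\
(b^{j}o,q)_{o}&\le\delta.\label{eqn:indep}
\end{align}
\end{lem}

\begin{proof}
Let $A=\langle a\rangle o$ and $B=\langle b\rangle o$ both be $K$-contracting. Primes denote projections to $A$, and $\approx$ denotes equality up to an additive error that depends only on $a$ and $b$.

Let $i,j\ge0$ and move a point $z$ along $[o,a^{i+j}o]$ in steps of length at most $1$. By Lemma \ref{lem:proj}(1), the exponent $e$ in $z'=a^{e}o$ goes from $0$ to $i+j$ in bounded jumps. Hence $d(z',a^{i}o)\approx0$ for some $z$. Lemma \ref{lem:proj}(2) gives
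\[
|a^{i+j}|=d(o,z)+d(z,a^{i+j}o)\ge d(o,z')+d(z',a^{i+j}o)-12K\ge|a^{i}|+|a^{j}|-C
\]
for a constant $C$. Thus $n(|a^{i}|-C)\le|a^{ni}|\le n|a^{i}|$ for all $n\ge1$, so $|a^{i}|\approx i\,\tau(a)$. Up to bounded error, $A$ is therefore isometric to a subset of the real line. This proves \eqref{eqn:fourPoint} for $x,y\in A$.

For general $x$ and $y$, Lemma \ref{lem:proj}(2) shows that $(x,q)_{o}\approx(x',q)_{o}$ and $(y,q)_{o}\approx(y',q)_{o}$. If $d(x',y')\le2K$, then $(x,q)_{o}\approx(y,q)_{o}$ and \eqref{eqn:fourPoint} holds. If not, the same lemma shows that $(x,y)_{o}\approx(x',y')_{o}$, and we are back in the case $x,y\in A$.

Finally, let $y=b^{j}o$. Lemma \ref{lem:proj}(2) gives $(o,y)_{y'}\le3K$, so $d(y',B)\le9K$ by Lemma \ref{lem:proj}(3) applied to $B$. By independence, $d(o,y')$ is bounded uniformly in $j$. Hence so is $(y,q)_{o}\approx(y',q)_{o}\le d(o,y')$.
\end{proof}

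\subsection{Segments and alignment}\label{subsection:alignment}

Put $R:=2\delta$. Fix a positive power $h$ of $a$ and a positive power $c$ of $b$ such that
\[
\ell:=|h|\ge15R\qquad\textrm{and}\qquad|c^{j}|>2R\quad\textrm{for all }j\neq0.
\]

\begin{definition}\label{dfn:segment}
A \emph{segment} is an ordered pair of points $\gamma=(p,q)$ of the form $(go,gh^{\pm1}o)$ with $g\in G$. Its \emph{reversal} is the segment $\bar\gamma:=(q,p)$. We say that $(x,\gamma)$ is \emph{aligned} if $(x,q)_{p}\le R$, and that $(\gamma,x)$ is \emph{aligned} if $(x,\bar\gamma)$ is. The two \emph{sides} of $\gamma$ are
\[
\gamma^{-}:=\{x:(x,q)_{p}\le3R\},\qquad\gamma^{+}:=\bar\gamma^{-}=\{x:(x,q)_{p}\ge\ell-3R\}.
\]
We write $\gamma_{1}\prec\gamma_{2}$ if $\gamma_{1}^{+}\cup\gamma_{2}^{-}=X$.
\end{definition}

These notions are $G$-invariant. The two sides of a segment are disjoint, so
\begin{equation}\label{eqn:nested}
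\gamma_{1}\prec\gamma_{2}\quad\Longrightarrow\quad\gamma_{1}^{-}\subseteq\gamma_{2}^{-}\ \textrm{ and }\ \gamma_{2}^{+}\subseteq\gamma_{1}^{+}.
\end{equation}
In particular, $\prec$ is transitive. Item (2) below is a form of Behrstock's inequality \cite{behrstock}.

\begin{lem}\label{lem:align}
Let $\gamma=(p,q)$ and $\gamma_{2}=(p_{2},q_{2})$ be segments.
\begin{enumerate}
\item If $x\in\gamma^{-}$ and $y\in\gamma^{+}$, then $(x,y)_{p}\le4R$ and $d(x,y)\ge d(x,p)+R+d(q,y)$.
\item If $(\gamma,q_{2})$ and $(q,\gamma_{2})$ are aligned, then $\gamma\prec\gamma_{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By translation, \eqref{eqn:fourPoint} holds with any segment in place of $(o,q)$.

(1) We have $\min\{(x,y)_{p},(y,q)_{p}\}\le4R$ and $(y,q)_{p}\ge12R$, so $(x,y)_{p}\le4R$. Consequently,
\[
d(x,y)\ge d(x,p)+d(p,y)-8R\ge d(x,p)+\ell+d(q,y)-14R.
\]

(2) Let $x\notin\gamma^{+}$, so that $(x,p)_{q}>3R$. Inequality \eqref{eqn:fourPoint} for $\bar\gamma$ gives $\min\{(q_{2},x)_{q},(x,p)_{q}\}\le(q_{2},p)_{q}+\delta\le2R$. Hence $(q_{2},x)_{q}\le2R$, and
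\[
d(x,q_{2})\ge d(x,q)+d(q,q_{2})-4R\ge d(x,q)+d(q,p_{2})+\ell-6R\ge d(x,p_{2})+\ell-6R.
\]
This says that $x\in\gamma_{2}^{-}$.
\end{proof}

\subsection{Schottky sets}\label{subsection:Schottky}

Consider the sets
\[
U_{0}:=\{x:(x,ho)_{o}>R\ \textrm{ or }\ (x,h^{-1}o)_{o}>R\},\qquad U_{j}:=c^{j}U_{0}\quad(j\in\Z).
\]

\begin{lem}\label{lem:disjoint}
The sets $U_{j}$ are pairwise disjoint and do not contain $o$. Moreover, let $g=c^{i}h^{\sigma}c^{j}$ and $\gamma=(c^{i}o,c^{i}h^{\sigma}o)$, where $\sigma=\pm1$.
\begin{enumerate}
\item If $x\notin U_{i}$, then $(x,\gamma)$ is aligned.
\item If $x\notin U_{-j}$, then $(\gamma,gx)$ is aligned and $gx\in U_{i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequality \eqref{eqn:indep} shows that $c^{-j}o\notin U_{0}$, that is, $o\notin U_{j}$. Together with \eqref{eqn:fourPoint} it gives $\min\{(c^{j}o,x)_{o},(x,h^{\pm1}o)_{o}\}\le R$. Hence $(x,c^{j}o)_{o}\le R$ for all $x\in U_{0}$ and all $j$. If $x\in U_{0}\cap U_{j}$, applying this to $x$ and to $c^{-j}x$ yields
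\[
|c^{j}|=(x,c^{j}o)_{o}+(x,o)_{c^{j}o}\le2R,
\]
so $j=0$. This proves disjointness.

Item (1) is immediate. For Item (2), write $\gamma=(p,q)$. Since $c^{j}x\notin U_{0}$, we have $(gx,p)_{q}=(c^{j}x,h^{-\sigma}o)_{o}\le R$. It follows that $(gx,q)_{p}\ge\ell-R>R$, so $gx\in U_{i}$.
\end{proof}

We denote by $\Pi(s)$ the product of the entries of a sequence $s\in G^{r}$. The next definition is a variant of those in \cite{bmss,gouezel,choi1,peneau}. It is phrased in terms of the product measure $\mu^{r}$ itself, so that the law of the walk never has to be decomposed later.

\begin{definition}\label{dfn:Schottky}
Let $0<\epsilon<1$. An \emph{$\epsilon$-Schottky set} for $\mu$ is a finite set $\Sigma\subseteq G^{r}$, with a segment $\gamma(s)$ for each $s\in\Sigma$, such that for every $x\in X$ both sets
\[
\big\{s\in\Sigma:\textrm{$(x,\gamma(s))$ is aligned}\big\},\qquad\big\{s\in\Sigma:\textrm{$(\gamma(s),\Pi(s)x)$ is aligned}\big\}
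\]
have $\mu^{r}$-measure at least $1-\epsilon$.
\end{definition}

For notational convenience we put $\gamma(s):=(o,ho)$ when $s\notin\Sigma$. Once $\Sigma$ is understood, $D$ denotes a constant such that, for each $s\in\Sigma$, the endpoints of $\gamma(s)$ are within distance $D$ of both $o$ and $\Pi(s)o$.

The definition is symmetric under time reversal. Replace each $s=(g_{1},\ldots,g_{r})\in\Sigma$ with $(g_{r}^{-1},\ldots,g_{1}^{-1})$ and give it the segment $\Pi(s)^{-1}\overline{\gamma(s)}$. This swaps the two conditions, and produces an $\epsilon$-Schottky set for the measure $\check\mu(g):=\mu(g^{-1})$.

\begin{lem}\label{lem:Schottky}
A non-elementary measure $\mu$ has an $\epsilon$-Schottky set for every $0<\epsilon<1$.
\end{lem}

\begin{proof}
Take an integer $N\ge3/\epsilon$. Spell $h$ and $c$ as words in $\supp\mu$, and call the resulting words $c^{j}hc^{N+1-j}$, $1\le j\le N$, \emph{special}. They are rearrangements of one another, so they have the same length $r_{0}$ and the same positive $\mu^{r_{0}}$-measure. They are distinct, because the $j$-th one sends $o$ into $U_{j}$.

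Let $r$ be a multiple of $r_{0}$, and cut a random $s\in G^{r}$ into pieces of length $r_{0}$. If $r$ is large, then with probability at least $1-\epsilon/3$ some piece is special. In this case write $\Pi(s)=u\cdot c^{j}hc^{N+1-j}\cdot v$, where the middle factor is the first special piece, and put $\gamma(s):=(uc^{j}o,uc^{j}ho)$.

Conditioned on the position of this piece and on all the other pieces, $j$ is uniform on $\{1,\ldots,N\}$. By Lemma \ref{lem:disjoint}, $(x,\gamma(s))$ is aligned unless $u^{-1}x\in U_{j}$, and $(\gamma(s),\Pi(s)x)$ is aligned unless $vx\in U_{j-N-1}$. Each exception occurs for at most one $j$, hence with probability at most $\epsilon/3$. It remains to take for $\Sigma$ a finite set of sequences with a special piece that contains all such sequences up to measure $\epsilon/3$.
\end{proof}

\subsection{Random words}\label{subsection:words}

Let $\Sigma\subseteq G^{r}$ be an $\epsilon$-Schottky set for $\mu$. Fix $w_{1},\ldots,w_{m+1}\in G$ and draw $s_{1},\ldots,s_{m}$ independently with law $\mu^{r}$. We consider the word and the segments
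\begin{equation}\label{eqn:model}
\begin{aligned}
Z&:=w_{1}\Pi(s_{1})w_{2}\cdots w_{m}\Pi(s_{m})w_{m+1},\\
\gamma_{l}=(p_{l},q_{l})&:=w_{1}\Pi(s_{1})\cdots\Pi(s_{l-1})w_{l}\cdot\gamma(s_{l})\qquad(1\le l\le m).
\end{aligned}
\end{equation}
We say that $l$ \emph{fails on the left at $x$} if $s_{l}\notin\Sigma$ or $(x,\gamma_{l})$ is not aligned. Likewise, $l$ \emph{fails on the right at $x$} if $s_{l}\notin\Sigma$ or $(\gamma_{l},x)$ is not aligned.

\begin{lem}\label{lem:failure}
Let $F\subseteq\{1,\ldots,m\}$ and $y\in X$. For each $l\in F$, let $x_{l}\in X$ be a function of $s_{1},\ldots,s_{l-1}$. Then
\[
\begin{aligned}
\Prob(\textrm{each $l\in F$ fails on the left at $x_{l}$})&\le\epsilon^{\#F},\\
\Prob(\textrm{each $l\in F$ fails on the right at $Zy$})&\le\epsilon^{\#F}.
\end{aligned}
\]
\end{lem}

\begin{proof}
The left failure of $l$ depends only on $s_{1},\ldots,s_{l}$, and it has probability at most $\epsilon$ given $s_{1},\ldots,s_{l-1}$. This proves the first bound. Next, $(\gamma_{l},Zy)$ is a translate of
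\[
\big(\gamma(s_{l}),\ \Pi(s_{l})\cdot w_{l+1}\Pi(s_{l+1})\cdots w_{m+1}y\big).
\]
So the right failure of $l$ depends only on $s_{l},\ldots,s_{m}$, and it has probability at most $\epsilon$ given $s_{l+1},\ldots,s_{m}$. This proves the second bound.
\end{proof}

\section{The first argument: greedy selection}\label{section:greedy}

The following proposition takes over the role of pivotal times.

\begin{prop}\label{prop:greedy}
Let $0<\epsilon\le1/4$, and consider the word \eqref{eqn:model} for an $\epsilon^{2}$-Schottky set. There is a random set $J\subseteq\{1,\ldots,m\}$ such that
\begin{equation}\label{eqn:progress}
|Z|\ge R(m-\#J)+\sum_{\substack{1\le l\le m\\ l-1,\,l\notin J}}\max\{|w_{l}|-2D,\,0\},
\end{equation}
and such that $\Prob(F\subseteq J)\le(4\epsilon)^{\#F}$ for every $F\subseteq\{1,\ldots,m\}$.
\end{prop}

\begin{proof}
Put $q_{0}:=o$ and declare the index $0$ to be kept. We examine $l=1,\ldots,m$ in turn. Let $i$ be the last kept index before $l$. We discard $l$ if it fails on the left at $q_{i}$ or on the right at $Zo$, and keep it otherwise. Let $J$ be the set of discarded indices.

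If $i<l$ are consecutive kept indices, Lemma \ref{lem:align}(1) gives
\[
d(q_{i},Zo)\ge d(q_{i},p_{l})+R+d(q_{l},Zo).
\]
When $i=l-1$ we also have $d(q_{i},p_{l})\ge|w_{l}|-2D$. Summing up, we obtain \eqref{eqn:progress}.

For a fixed set $I\subseteq\{1,\ldots,m\}$ and $l\in I$, let $\rho_{I}(l)$ be the largest element of $\{0,\ldots,l-1\}\setminus I$. Let $E_{I}$ be the event that each $l\in I$ fails on the left at $q_{\rho_{I}(l)}$ or on the right at $Zo$. There are $2^{\#I}$ ways to split $I$ into left failures and right failures. Applying Lemma \ref{lem:failure} to the larger part of each splitting, we get
\[
\Prob(E_{I})\le2^{\#I}(\epsilon^{2})^{\#I/2}=(2\epsilon)^{\#I}.
\]

Now suppose that $F\subseteq J$. Let $I$ be the union of all intervals of integers that are contained in $J$ and have their right endpoint in $F$. For $l\in I$, the index $\rho_{I}(l)$ is exactly the last kept index before $l$, so $E_{I}$ occurs. Cutting $I$ after each element of $F$ writes it as a disjoint union of intervals $(f-n_{f},f]$, with $f\in F$ and $n_{f}\ge1$. A union bound over the possible lengths $(n_{f})_{f\in F}$ gives
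\[
\Prob(F\subseteq J)\le\Big(\sum_{n\ge1}(2\epsilon)^{n}\Big)^{\#F}\le(4\epsilon)^{\#F}.\qedhere
\]
\end{proof}

Taking $\epsilon=1/8$ and all $w_{l}$ trivial, we find $\E|Z_{mr}|\ge Rm/2$. So a non-elementary measure has $\lambda(\mu)>0$. Taking the $w_{l}$ long, we recover the displacement bound of Gou\"ezel \cite{gouezel} and Choi \cite{choi1}.

\begin{thm}\label{thm:displacement}
Let $\mu$ be non-elementary and let $0<L<\lambda(\mu)$. Then $\Prob(|Z_{n}|\le Ln)$ decays exponentially in $n$.
\end{thm}

\begin{proof}
Choose $L<L'<\lambda(\mu)$ and $\epsilon>0$ with $(1-16\epsilon)L'>L$. Choose an $\epsilon^{2}$-Schottky set $\Sigma\subseteq G^{r}$, and then an integer $M\ge1$ with
\begin{equation}\label{eqn:choiceM}
(1-16\epsilon)L'M-2D-1>L(M+r).
\end{equation}
By subadditivity, $\E|Z_{M}|\ge\lambda(\mu)M>L'M$. Whether or not this expectation is finite, monotone convergence provides $H>0$ with $\E\min\{|Z_{M}|,H\}>L'M$.

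Let $m:=\lfloor n/(M+r)\rfloor$. Write $Z_{n}$ in the form \eqref{eqn:model}, where each of $w_{1},\ldots,w_{m}$ is a product of $M$ steps, each $s_{l}$ is a block of $r$ steps, and $w_{m+1}$ is the product of the remaining steps. Put $\xi_{l}:=\min\{|w_{l}|,H\}$ for $l\le m$ and $\xi_{m+1}:=0$. We apply Proposition \ref{prop:greedy} conditionally on $\mathbf{w}=(w_{1},\ldots,w_{m+1})$. It gives
\[
|Z_{n}|\ge\Xi-Y-2Dm,\qquad\textrm{where}\quad\Xi:=\sum_{l=1}^{m}\xi_{l},\quad Y:=\sum_{l\in J}(\xi_{l}+\xi_{l+1}).
\]

Let $\theta:=1/(2H)$ and $z_{l}:=e^{\theta(\xi_{l}+\xi_{l+1})}-1$, so that $0\le z_{l}\le2\theta(\xi_{l}+\xi_{l+1})$. Expanding $e^{\theta Y}=\prod_{l\in J}(1+z_{l})$, we obtain
\[
\E[e^{\theta Y}\mid\mathbf{w}]=\sum_{F}\Prob(F\subseteq J\mid\mathbf{w})\prod_{l\in F}z_{l}\le\prod_{l=1}^{m}(1+4\epsilon z_{l})\le e^{16\epsilon\theta\Xi}.
\]
By Markov's inequality, $\Prob(Y\ge16\epsilon\Xi+m)\le e^{-\theta m}$. Meanwhile, $\xi_{1},\ldots,\xi_{m}$ are i.i.d.\ with values in $[0,H]$ and mean larger than $L'M$. Hoeffding's inequality \cite{hoeffding} states that, for such variables,
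\[
\Prob(\Xi\le L'Mm)\le\exp\big(-2m(\E\xi_{1}-L'M)^{2}/H^{2}\big).
\]
Outside these two events we have $|Z_{n}|\ge\big((1-16\epsilon)L'M-2D-1\big)m$. By \eqref{eqn:choiceM}, this exceeds $Ln$ for large $n$.
\end{proof}

\section{The second argument: repulsion by averaging}\label{section:repulsion}

\subsection{Ping-pong with segments}\label{subsection:pingpong}

Given $t_{1},\ldots,t_{k}\in G$, we regard $T:=\{t_{1}^{\pm1},\ldots,t_{k}^{\pm1}\}$ as a set of $2k$ distinct formal letters.

\begin{definition}\label{dfn:system}
A \emph{ping-pong system} for $(t_{1},\ldots,t_{k})$ is a family of segments $\gamma_{t}=(p_{t},q_{t})$, $t\in T$, such that for all distinct $t,u\in T$ we have
\[
\textup{(a)}\ \ o\in\gamma_{t}^{-},\qquad\textup{(b)}\ \ \bar\gamma_{t}\prec\gamma_{u},\qquad\textup{(c)}\ \ \gamma_{t}\prec t\bar\gamma_{t^{-1}}.
\]
\end{definition}

\begin{lem}\label{lem:pingpong}
A tuple with a ping-pong system has Property $(\ast)$. Moreover, $\tau(t)\ge d(p_{t},tp_{t})-8R$ for each $t\in T$.
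\end{lem}

\begin{proof}
Let $g=u_{1}\cdots u_{m}$ be a reduced word in $T$. Put $o_{j}:=u_{1}\cdots u_{j-1}o$ and $\kappa_{j}:=u_{1}\cdots u_{j-1}\gamma_{u_{j}}$. Conditions (c) and (b) give $\gamma_{u_{j}}\prec u_{j}\bar\gamma_{u_{j}^{-1}}\prec u_{j}\gamma_{u_{j+1}}$. Conditions (a) and (c) give $to\in(t\bar\gamma_{t^{-1}})^{+}\subseteq\gamma_{t}^{+}$ for each $t\in T$. In view of \eqref{eqn:nested}, we conclude that
\begin{equation}\label{eqn:chain}
\kappa_{1}\prec\cdots\prec\kappa_{m},\qquad\textrm{and}\qquad o\in\kappa_{j}^{-},\quad go\in\kappa_{j}^{+}\quad\textrm{for all }j.
\end{equation}

\emph{Embedding.} The regions $X\setminus(\kappa_{j}^{-}\cup\kappa_{j}^{+})$ are pairwise disjoint, by the definition of $\prec$. A geodesic $[o,go]$ crosses each of them. Since Gromov products are $1$-Lipschitz, it spends length at least $\ell-6R\ge R$ in each. Hence $Rm\le|g|\le m\max_{t}|t|$. So the tuple is a free basis, and the orbit map is a quasi-isometric embedding.

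\emph{Contraction.} Let $O$ be the orbit of $o$. Bounded subsets of $O$ are finite, so closest points exist. Put $C:=4R+\max_{t}d(o,p_{t})$. By Lemma \ref{lem:align}(1),
\begin{equation}\label{eqn:gate}
d(x,y)\ge d(x,o_{j})+d(o_{j},y)-2C\qquad\textrm{for }x\in\kappa_{j}^{-},\ y\in\kappa_{j}^{+}.
\end{equation}
Suppose that $d(x,y)\le d(x,O)$, and pick a point in each of $\pi_{O}(x)$ and $\pi_{O}(y)$. After translating, these are $o$ and $go$ with $g$ as above. It suffices to bound $m$. If $m$ exceeds a constant depending only on $C/R$, then the previous step provides $1<j<m$ such that $o_{j-1}$, $o_{j}$ and $o_{j+1}$ are all farther than $4C$ from both $o$ and $go$.

If $x\in\kappa_{j-1}^{+}$, then \eqref{eqn:gate} for the pair $(o,x)$ shows that $o_{j-1}$ is closer to $x$ than $o$ is, which is impossible. Thus $x\in\kappa_{j}^{-}$. In the same way $y\notin\kappa_{j+1}^{-}$, so $y\in\kappa_{j}^{+}$. Now \eqref{eqn:gate} and $d(x,y)\le d(x,o_{j})$ give $d(o_{j},y)\le2C$. Since $d(y,go)\le d(y,o_{j})$, we get $d(o_{j},go)\le4C$, a contradiction. Hence $O$ is contracting, and it is quasi-convex by Lemma \ref{lem:proj}(3).

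\emph{Translation length.} Take $g=t^{m}$ and $p=p_{t}$, so that $\kappa_{j}$ starts at $t^{j-1}p$. For $1\le j<m$ we have $t^{j-1}p\in\kappa_{j}^{-}\subseteq\kappa_{j+1}^{-}$ and $go\in\kappa_{j+1}^{+}$. By Lemma \ref{lem:align}(1),
\[
d(t^{j-1}p,go)\ge d(p,tp)+d(t^{j}p,go)-8R.
\]
Therefore $d(p,t^{m}o)\ge(m-1)\big(d(p,tp)-8R\big)$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Finding a ping-pong system}\label{subsection:averaging}

\begin{prop}\label{prop:averaging}
Let $Z^{(1)},\ldots,Z^{(k)}$ be independent random walks generated by a measure $\mu$ with an $\epsilon$-Schottky set $\Sigma\subseteq G^{r}$. Let $n\ge2r$, $m:=\lfloor n/(2r)\rfloor$ and $\eta:=1/(11k^{2})$. Outside an event of probability at most
\[
10k^{2}m\,(2\epsilon^{\eta})^{m},
\]
the tuple $(t_{1},\ldots,t_{k}):=(Z_{n}^{(1)},\ldots,Z_{n}^{(k)})$ has a ping-pong system such that $d(p_{t_{1}},Z_{j}^{(1)}o)\le D$ for some $0\le j<n$.
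\end{prop}

\begin{proof}
Each letter $t\in T$ is a product of $n$ independent steps, either $g_{1}\cdots g_{n}$ with steps of law $\mu$, or $g_{n}^{-1}\cdots g_{1}^{-1}$ with steps of law $\check\mu$. In the latter case we use the time reversal of $\Sigma$. Call the first $mr$ steps of $t$ its \emph{window}. Since $2mr\le n$, the $2k$ windows involve disjoint sets of steps.

Conditioned on all steps outside its window, $t$ is a word of the form \eqref{eqn:model} with $w_{1}=\cdots=w_{m}=id$. Let $\gamma_{t,1},\ldots,\gamma_{t,m}$ be its segments. They depend only on the window of $t$. We subject the indices $1,\ldots,m$ of this word to the following $4km+1$ tests:
\begin{itemize}
\item on the left at $o$;
\item on the left at each endpoint of each $\gamma_{u,i}$ with $u\neq t$;
\item on the right at $ty$, for each endpoint $y$ of each $\gamma_{t^{-1},i}$.
\end{itemize}
All the endpoints in this list are fixed by the conditioning. By Lemma \ref{lem:failure} and a union bound over subsets, the probability that more than $\eta m$ indices fail a given test is at most $2^{m}\epsilon^{\eta m}$. There are $2k(4km+1)\le10k^{2}m$ tests in total. So, outside an event of the stated probability, each test is failed by at most $\eta m$ indices. We fix sample paths with this property.

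Now choose indices $l(t)\in\{1,\ldots,m\}$, $t\in T$, uniformly and independently, and put $\gamma_{t}:=\gamma_{t,l(t)}$. We ask each $l(t)$ to pass the $4k+1$ tests that come from $o$ and from the chosen segments $\gamma_{u}$, $u\neq t$. These tests do not depend on $l(t)$, so each is failed with probability at most $\eta$. As $2k(4k+1)\eta<1$, some choice passes all of them.

For this choice, the tests at $o$ give (a). They also ensure that the chosen blocks belong to the Schottky sets, which gives the bound on $p_{t_{1}}$. For $t\neq u$, the left tests say that $(\bar\gamma_{t},q_{u})$ and $(p_{t},\gamma_{u})$ are aligned, so (b) follows from Lemma \ref{lem:align}(2). The right tests say that $(\gamma_{t},tp_{t^{-1}})$ and $(\gamma_{t^{-1}},t^{-1}q_{t})$ are aligned. The latter means that $(q_{t},t\bar\gamma_{t^{-1}})$ is aligned, so (c) follows from the same lemma.
\end{proof}

In the two proofs below it is enough to consider large $n$, since $K$ can be increased.

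\begin{proof}[Proof of Theorem \ref{thm:qi}]
Lemma \ref{lem:Schottky} provides an $\epsilon$-Schottky set with $2\epsilon^{\eta}\le1/2$. By Proposition \ref{prop:averaging} and Lemma \ref{lem:pingpong}, Property $(\ast)$ holds outside an event of probability at most $10k^{2}m2^{-m}$, where $m=\lfloor n/(2r)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expBd}]
Take $k=1$ in the previous proof. Outside an event of probability at most $10m2^{-m}$, the isometry $Z_{n}$ is contracting, and Lemma \ref{lem:pingpong} gives
\[
\tau(Z_{n})\ge\min_{0\le j<n}|Z_{j}^{-1}Z_{n}Z_{j}|-2D-8R.
\]
For each fixed $j$, the element $Z_{j}^{-1}Z_{n}Z_{j}=g_{j+1}\cdots g_{n}g_{1}\cdots g_{j}$ has the same law as $Z_{n}$. Fix $L<L'<\lambda(\mu)$. Once $(L'-L)n\ge2D+8R$, the conclusion of the theorem fails with probability at most
\[
10m2^{-m}+n\,\Prob(|Z_{n}|\le L'n).
\]
This decays exponentially by Theorem \ref{thm:displacement}.
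\end{proof}

\section{Counting problem}\label{section:counting}

As in \cite{choiPA,choi2}, we add many Schottky elements to a generating set and compare the uniform measure on a ball with a random walk.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $S_{0}$ be a finite symmetric generating set that contains $id$. Let $\eta=1/(11k^{2})$, fix $\epsilon>0$ with $2\epsilon^{\eta}\le16^{-k}$, and take an integer $N\ge(\#S_{0}+1)/\epsilon$. Define
\[
f_{j}:=c^{j}h^{\sgn j}c^{j},\qquad\Sigma:=\{f_{j}:1\le|j|\le N\},\qquad S:=S_{0}\cup\Sigma.
\]
We have $f_{-j}=f_{j}^{-1}$, and Lemma \ref{lem:disjoint} gives $f_{j}(X\setminus U_{-j})\subseteq U_{j}$. A reduced word that begins with $f_{j}$ therefore sends $o$ into $U_{j}$, and is nontrivial. So $f_{1},\ldots,f_{N}$ form a free basis. It follows that $2N\le\#S\le3N$ and $\#B_{S}(n)\ge N^{n}$.

Let $\mu$ be the uniform measure on $S$, and put $\gamma(f_{j}):=(c^{j}o,c^{j}h^{\sgn j}o)$. By Lemma \ref{lem:disjoint}, each of the two sets in Definition \ref{dfn:Schottky} omits at most $\#S_{0}+1$ elements of $S$. Hence $\Sigma$ is an $\epsilon$-Schottky set for $\mu$ with $r=1$. By Proposition \ref{prop:averaging} and Lemma \ref{lem:pingpong}, for $n\ge2$ the tuple $(Z_{n}^{(1)},\ldots,Z_{n}^{(k)})$ violates $(\ast)$ with probability at most $10k^{2}n\,4^{-k(n-1)}$.

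Since $id\in S$, this random tuple takes each value in $B_{S}(n)^{k}$ with probability at least $(3N)^{-kn}$. The proportion of $B_{S}(n)^{k}$ that violates $(\ast)$ is therefore at most
\[
10k^{2}n\,4^{-k(n-1)}\cdot\frac{(3N)^{kn}}{N^{kn}}=10k^{2}4^{k}\,n\,(3/4)^{kn}.\qedhere
\]
\end{proof}

\end{document}
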